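\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Distributed Detection with General Sensors and Noisy Links: A Max-Flow Min-Cut Theorem for Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best error exponents that \emph{any} distributed detector can achieve over a noisy network. The graph is arbitrary, and the sensors are independent with arbitrary observation laws. The links may be amplitude-limited Gaussian channels, with or without fading and failures, or any binary-input symmetric channels. Give each sensor and each link a capacity equal to its Chernoff divergence of order $s$, and let $M_i(s)$ be the minimum cut between the hypothesis and sensor $i$. We prove that the optimal Bayes exponent at sensor $i$ is $\max_s M_i(s)$, and that $M_i$ also gives the whole tradeoff between false alarms and misses. The optimum can lie strictly below the cut-set bound, and a simple recursive detector attains it. On undirected networks with symmetric sensing noise, one detector is optimal at \emph{all} sensors at once. We obtain a necessary and sufficient condition for every sensor to reach the centralized Chernoff information. In a connected network it holds at a finite communication power, which linear consensus+innovations detectors cannot match in the Gaussian problem. Finally, for spatially correlated Gaussian sensors, all sensors reach the cut-set bound at the cost of $3$~dB of extra power, and this constant is the best possible.
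\end{abstract}
\hspace{.43cm}\textbf{Keywords:} Distributed detection, noisy links, error exponents, max-flow min-cut, tree packing.

\section{Introduction}
Sensors spread over a region take repeated measurements and must decide which of two hypotheses holds. A fusion center that saw everything would, after $k$ time steps, err with probability about $e^{-kC}$, where $C$ is the Chernoff information. Jakoveti\'c, Moura, and Xavier~\cite{JMX} asked how much of this exponent survives when there is no fusion center and sensors talk to their neighbors over \emph{noisy} links. For Gaussian noises, they tuned a linear consensus+innovations recursion so that every sensor has a positive exponent. Their guarantee stays below $C$ at every finite signal-to-noise ratio, and their upper bounds concern only particular recursions.

Here we optimize over all detectors, including nonlinear and interactive ones with unlimited memory. We answer three questions.
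\begin{enumerate}
\item \emph{What is the best exponent at a given sensor?} Each sensor and each link is a binary experiment with densities $p_0,p_1$, and has a Chernoff function $\phi(s)=-\log\int p_0^{1-s}p_1^s$. For independent sensors, the best exponent at sensor $i$ is
\begin{equation}\label{eq:main}
C_i^\star=\max_{0\le s\le1}\ \min_{S\ni i}\Big\{\sum_{j\in S}\phi_j(s)+\sum_{\text{links $e$ entering }S}\phi_e(s)\Big\},
\end{equation}
where $S$ ranges over sets of sensors. The cut-set bound has the maximum and the minimum in the other order, and is in general not achievable. We also find all achievable pairs of false alarm and miss exponents (Theorem~\ref{thm:main}).
\item \emph{Can all sensors be optimal together, and when do they match the fusion center?} The sensors compete for the same links. Even so, on undirected networks with symmetric sensing noise, one detector gives every sensor its own $C_i^\star$ (Theorem~\ref{thm:all}). For any graph and any observation laws, all sensors can attain $C$ exactly when an explicit cut condition holds (Corollary~\ref{cor:central}).
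\item \emph{What does spatial correlation cost?} For the correlated Gaussian observations of~\cite{JMX}, doubling the link powers lets all sensors reach the cut-set bounds of the original network. No smaller factor works for all networks (Theorem~\ref{thm:corr}).
\end{enumerate}

\mypar{Relation to the literature} With noiseless links, running consensus is asymptotically optimal~\cite{Braca}. It keeps the centralized exponent under random link failures if the network is connected well enough~\cite{Bajovic}, although propagation delays cost a constant factor in the error probability~\cite{Carp}. Additive link noise was treated in~\cite{Kar,JMX}, for specific linear recursions. Work on hypothesis testing over noisy channels, e.g.,~\cite{SW}, mostly concerns the Stein exponent of dependent sources on small topologies.

The closest results concern the relaying of one bit, a problem posed in~\cite{HPS,JL}. Ling and Scarlett found the optimal exponent for two binary-input channels in tandem~\cite{LS1,LS2}. Their answer has the max-min form of~\eqref{eq:main} and already shows that the cut-set bound can fail. In~\cite{LS3} they proved a max-flow formula for a graph with one source and one destination, when all channels are discrete and pairwise reversible, so that $s=1/2$ is optimal on every edge. That formula gives~\eqref{eq:main} when the observations, as well as the links, are discrete and symmetric. Without reversibility, the bounds of~\cite{LS3} match only up to a constant factor. We need no symmetry of the observations, and we treat all sensors as destinations.

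From~\cite{LS1,LS3} we borrow the codewords (a run of ones followed by a run of zeros) and the pipelining of blocks along paths. Our converse extends the two-phase genie of~\cite{LS1}. Two ingredients are new. The first is a receiver, built on Page's cumulative sum~\cite{Page}, that turns any noisy link into an analog link whose error has exponential tails of exactly the right size. The second is a converse that reads the dual variables of the flow problem as \emph{deadlines} for the sensors, and so reduces an arbitrary interactive network to a test on independent samples. To serve all sensors we use the tree packing theorems of~\cite{Edmonds,BFJ}. For correlated sensors we adapt the indistinguishability argument of network coding and quantize-map-forward relaying~\cite{ACLY,ADT}.

\mypar{Paper organization} Section~\ref{sec:model} sets up the problem and defines the detector. Section~\ref{sec:assump} contains the assumptions and a packing lemma. The results for independent sensors are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:corr} treats correlated sensors, and Section~\ref{sec:concl} lists what remains open. The appendices contain a bound for linear detectors and two counterexamples.

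\mypar{Notation} Logarithms are natural, $z^+=\max\{z,0\}$, $\mathbf 1$ is the vector of ones, and $\mathcal Q$ is the standard normal tail function. Constants in $O(\cdot)$ may depend on the network and on the design parameters, but not on $k$.

\section{Hypothesis Testing on a Network: Centralized and Distributed}\label{sec:model}
\subsection{Network}
The sensors $\mathcal V=\{1,\dots,N\}$ are joined by a set $\mathcal E$ of directed links; cycles are allowed. Link $e$ is a memoryless channel $W_e(\cdot\,|\,b)$ with input $b$. All alphabets are standard Borel spaces.

At each time $t=1,2,\dots$, every sensor chooses an input for each of its outgoing links. Sensor $j$ then receives an observation $y_j(t)$ and the outputs of its incoming links. Under hypothesis $H_l$, $l=0,1$, the observation has law $P_{j,l}$. The \emph{view} of a sensor is everything it has received so far.

A \emph{detector} chooses each input as a function of the sender's view, and each decision at time $k$ as a function of the deciding sensor's view. These functions may depend on the network, on $k$, and on a shared random seed. Let $\alpha_i(k)$ and $\beta_i(k)$ be the error probabilities of sensor $i$ under $H_0$ and $H_1$, and let $P_i^e(k)$ be their average under fixed positive priors. The \emph{exponent} of sensor $i$ is $\liminf_k-\frac1k\log P^e_i(k)$. Its supremum over all detectors is $C_i^\star$.

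\subsection{Chernoff functions and cuts}
We add a node $0$, which represents the hypothesis, and an arc $(0,j)$ for each sensor $j$. We regard this arc as a channel whose input is always $l$ and whose output is $y_j(t)$. Let $\mathcal A$ consist of these arcs and the links. On each link we single out two inputs, labeled $0$ and $1$; Assumption~\ref{as:links} says which. Every arc $a\in\mathcal A$ then has two output laws $P_{a,0},P_{a,1}$, with densities $p_{a,0},p_{a,1}$, and a \emph{Chernoff function}
\[
\phi_a(s)=-\log\int p_{a,0}^{1-s}\,p_{a,1}^{s},\qquad 0<s<1 .
\]
We write $\phi_j$ for $\phi_{(0,j)}$. If the two laws are not mutually singular, $\phi_a$ is finite, nonnegative, concave, and smooth, and it extends continuously to $[0,1]$. For nonempty $S\subseteq\mathcal V$, define
\[
F_S(s)=\sum_{a=(j,j')\in\mathcal A:\ j\notin S,\ j'\in S}\phi_a(s),\qquad M_i(s)=\min_{S\ni i}F_S(s).
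\]
Thus $F_S(s)$ is the expression in braces in~\eqref{eq:main}. For independent sensors, the isolated and the centralized Chernoff informations are $C_i=\max_s\phi_i(s)$ and $C=\max_sF_{\mathcal V}(s)$.

\subsection{Distributed detector: Pulse-width relaying}\label{sec:detector}
Fix $s\in(0,1)$ and write $\phi_a=\phi_a(s)$. A \emph{tree} is a directed tree in $\mathcal A$ that is rooted at node $0$ and oriented away from it. It need not reach every sensor. An \emph{$s$-packing} is a set $\mathcal T$ of trees, with weights $w_T>0$, such that
\[
\sum_{T\ni a}w_T\le\phi_a\quad\text{for all }a\in\mathcal A .
\]
The weight that reaches sensor $i$ is $\bar w_i=\sum_{T\ni i}w_T$.

Time is divided into frames, and frame $r=1,2,\dots$ lasts $r$ steps. In frame $r$, each tree $T$ that contains arc $a$ is given $n=\lfloor rw_T/\phi_a\rfloor$ steps of its own on that arc. The packing inequality makes this possible. For each tree that contains it, sensor $j$ keeps a state $x_{j,T}(r)$, with $x_{j,T}(0)=0$.

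\mypar{Transmission} On a link $a=(j,j')$ of $T$, sensor $j$ sends $u$ ones followed by $n-u$ zeros, where
\begin{equation}\label{eq:tx}
u=\lfloor x_{j,T}(r-1)/\phi_a\rfloor .
\end{equation}
The input of an arc $(0,j')$ has the same form, with $u=0$ under $H_0$ and $u=n$ under $H_1$.

\mypar{Reception} Let $L_1,\dots,L_n$ be the values of $\log(p_{a,1}/p_{a,0})$ at the $n$ outputs. Sensor $j'$ computes
\begin{equation}\label{eq:rx}
R_0=0,\qquad R_v=\big(R_{v-1}+\phi_a-(1-s)L_v\big)^+,\qquad
x_{j',T}(r)=\max_{0\le v\le n}\,(v\phi_a-sR_v).
\end{equation}
We have $0\le x_{j',T}(r)\le n\phi_a\le rw_T$. Hence $u\le n$ always holds in~\eqref{eq:tx}.

\mypar{Decision} At the end of each frame, sensor $i$ updates its decision variable:
\begin{equation}\label{eq:dec}
X_i(r)=X_i(r-1)+\sum_{T\ni i}x_{i,T}(r),\qquad X_i(0)=0 .
\end{equation}
Let $\bar r$ be the number of frames completed by time $k$, and let $E_0$ be the false alarm exponent that sensor $i$ wants. It decides $H_1$ if and only if $X_i(\bar r)\ge(1-s)E_0k$.

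In~\eqref{eq:dec}, the trees that enter $i$ from node $0$ supply the innovations, and the others supply the neighbors' information. The detector does not need to know $k$ in advance, and it performs a constant number of operations per received symbol.

\section{Assumptions and Preliminary Results}\label{sec:assump}
\subsection{Assumptions}
\begin{assumption}[Independent sensors]\label{as:sensors}
Given the hypothesis and the past, all observations and link outputs at time $t$ are independent. For each $j$, the laws $P_{j,0}$ and $P_{j,1}$ are mutually absolutely continuous.
\end{assumption}
We allow $P_{j,0}=P_{j,1}$, and we impose no moment conditions.
\begin{assumption}[Extreme pair of inputs]\label{as:links}
Each link $e$ has two inputs, labeled $0$ and $1$, whose output laws $P_{e,0},P_{e,1}$ are not mutually singular and have the following property. For every ordered pair of inputs $(b,b')$ there is a Markov kernel $K_{b,b'}$, measurable in $(b,b')$, that maps $P_{e,0}$ to $W_e(\cdot\,|\,b)$ and $P_{e,1}$ to $W_e(\cdot\,|\,b')$.
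\end{assumption}
That is, one pair of inputs is the most informative in Blackwell's sense~\cite{Blackwell}. The standard link models qualify.
\begin{itemize}
\item A \emph{Gaussian link} has output $z=b+\nu$, with $\nu\sim\mathcal N(0,\sigma_e^2)$ and $|b|\le\sqrt{\mathsf P_e}$. The extreme pair is $\mp\sqrt{\mathsf P_e}$. With $\theta=(b'-b)/(2\sqrt{\mathsf P_e})$, the kernel adds $\mathcal N(0,(1-\theta^2)\sigma_e^2)$ noise to $(b+b')/2+\theta z$. Here
\begin{equation}\label{eq:gauss}
\phi_e(s)=4s(1-s)\,c_e,\qquad c_e=\mathsf P_e/(2\sigma_e^2).
\end{equation}
\item If the output is $(h,hb+\nu)$, with an i.i.d.\ gain $h$, replace $(b+b')/2$ by $h(b+b')/2$ in this kernel. This covers fading and link failures.
\item For binary-input output-symmetric channels, and for $q$-ary symmetric and erasure channels, the kernel relabels the output if $b\ne b'$. If $b=b'$, it draws a fresh output.
\end{itemize}
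Taking $(b,b')=(1,0)$ and applying the data processing inequality shows that $\phi_e(s)=\phi_e(1-s)$ on every link.

Some limit on the inputs of a Gaussian link is needed, since otherwise scaling removes the noise. A limit on the expected power alone is a different model, in which rare bursts of enormous power can raise the exponent~\cite{KLW}. Our detectors obey both limits; our general converse uses the amplitude limit.

We call the network \emph{undirected} if every link $e$ has a reverse link with the same Chernoff function.

\subsection{Tree packings}
\begin{fact}[Bang-Jensen, Frank, and Jackson~\cite{BFJ}]\label{fact:bfj}
In a finite directed multigraph with a root, let $\lambda(j)$ be the largest number of arc-disjoint paths from the root to $j$. Let $\ell\ge1$ be an integer such that $\lambda(j)\ge\ell$ for every non-root node $j$ whose out-degree exceeds its in-degree. Then there are $\ell$ arc-disjoint trees, oriented away from the root, such that every non-root node $j$ lies in at least $\min\{\ell,\lambda(j)\}$ of them.
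\end{fact}
The case $\ell=\min_j\lambda(j)$ is Edmonds' theorem~\cite{Edmonds}.
\begin{lemma}\label{lem:pack}
Fix $s\in(0,1)$.
\begin{enumerate}
\item For each $i$, some $s$-packing has $\bar w_i\ge M_i(s)$.
\item Some $s$-packing has $\bar w_i\ge\min_jM_j(s)$ for all $i$.
\item If the network is undirected, some $s$-packing has $\bar w_i\ge M_i(s)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For the first claim, decompose a maximum flow from $0$ to $i$, with capacities $\phi_a(s)$, into paths.

For the other two, replace each arc $a$ by $\lfloor D\phi_a(s)\rfloor$ parallel arcs, where $D$ is a large integer. By Menger's theorem, $\lambda(j)\ge DM_j(s)-|\mathcal A|$. Fact~\ref{fact:bfj} always applies with $\ell=\min_j\lambda(j)$. In an undirected network no sensor has more outgoing than incoming arcs, so it also applies with $\ell=\max_j\lambda(j)$. (If $\ell=0$, take no trees.) Give each tree weight $1/D$ and merge parallel arcs. This yields $s$-packings that meet the claims up to $|\mathcal A|/D$. There are finitely many trees in $\mathcal A$ and their weights are bounded, so we can pass to a limit point as $D\to\infty$.
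\end{IEEEproof}

\section{Optimal Distributed Detection: Performance Analysis}\label{sec:results}
\subsection{The optimal error exponents}
\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:sensors} and~\ref{as:links} hold. Fix a sensor $i$ and numbers $E_0,E_1>0$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:region}
(1-s)E_0+sE_1\le M_i(s)\quad\text{for some }s\in(0,1).
\end{equation}
Then the detector~\eqref{eq:tx}--\eqref{eq:dec}, with a suitable $s$-packing, satisfies
\begin{equation}\label{eq:ach}
\alpha_i(k)\le e^{-kE_0+O(\sqrt k\log k)},\qquad \beta_i(k)\le e^{-kE_1+O(\sqrt k\log k)} .
\end{equation}
\item If~\eqref{eq:region} fails, there is $\delta>0$ such that, for all large $k$, every detector satisfies
\[
\alpha_i(k)\ge e^{-k(E_0-\delta)}\quad\text{or}\quad\beta_i(k)\ge e^{-k(E_1-\delta)} .
\]
\end{enumerate}
In particular, $C_i^\star=\max_{0\le s\le1}M_i(s)$, and this exponent is attained.
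\end{theorem}
Three remarks explain the theorem.

\textbf{1. The network acts as one experiment.} A centralized detector achieves $(E_0,E_1)$ exactly when~\eqref{eq:region} holds with $F_{\mathcal V}$ in place of $M_i$. On the exponential scale, the whole effect of the network is to replace the Chernoff function by a minimum cut, separately for each $s$. The function $M_i$ is concave, and each of its values takes one max-flow computation.

\textbf{2. The cut-set bound is not the answer.} That bound is $\min_{S\ni i}\max_sF_S(s)$. Let sensor $1$ test $\mathcal N(0,1)$ against $\mathcal N(0,v)$. Let sensor $2$ observe nothing and listen to sensor $1$ over a Gaussian link $e$. The cut-set bound at sensor $2$ equals $C$ as soon as $c_e\ge C$. However,
\[
\phi_1(s)=\tfrac s2\log v+\tfrac12\log(1-s+s/v)
\]
has the unique maximizer $s^\star=v/(v-1)-1/\log v$. By~\eqref{eq:gauss}, $C_2^\star=C$ if and only if $c_e\ge C/(4s^\star(1-s^\star))$. As $v\to\infty$, the cut-set bound underestimates the necessary power by an unbounded factor.

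\textbf{3. Feedback does not help.} The proof of part 2 remains valid if every sensor also sees the outputs of its outgoing links.

\subsection{Optimality at all sensors}
\begin{theorem}\label{thm:all}
Let Assumptions~\ref{as:sensors} and~\ref{as:links} hold, and fix $s\in(0,1)$.
\begin{enumerate}
\item One detector gives every sensor an exponent of at least $\min_jM_j(s)$.
\item If the network is undirected, one detector gives every sensor $i$ an exponent of at least $M_i(s)$.
\item If the network is undirected and every $\phi_j$ is symmetric about $1/2$, one detector attains $C_i^\star=M_i(1/2)$ at every sensor $i$.
\end{enumerate}
\end{theorem}
The symmetry in part 3 holds for a known signal in any additive noise with a positive symmetric density, for example Gaussian, Laplace, or Cauchy noise. Appendix~\ref{app:directed} shows that parts 2 and 3 fail on directed networks. The next result needs neither symmetric sensors nor an undirected network.
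\begin{corollary}[Centralized performance]\label{cor:central}
Let Assumptions~\ref{as:sensors} and~\ref{as:links} hold, let $C>0$, and let $s^\star$ maximize $\sum_j\phi_j(s)$. A detector with exponent $C$ at every sensor exists if and only if
\begin{equation}\label{eq:cutcond}
\sum_{\text{links $e$ entering }S}\phi_e(s^\star)\ \ge\ \sum_{j\in\mathcal V\setminus S}\phi_j(s^\star)\qquad\text{for all nonempty }S\subseteq\mathcal V .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Since $C>0$, the function $F_{\mathcal V}$ is strictly concave and vanishes at $0$ and $1$. So $s^\star$ is unique and interior. As $M_i\le F_{\mathcal V}$, Theorem~\ref{thm:main} gives $C_i^\star=C$ if and only if $M_i(s^\star)=C$. This holds for all $i$ exactly when~\eqref{eq:cutcond} holds. In that case, part 1 of Theorem~\ref{thm:all} provides the detector.
\end{IEEEproof}

\subsection{Communication payoff and the cost of linearity}
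We now compare with linear recursions. Let the observations be known signals in independent Gaussian noises, and let the links add independent Gaussian noises. Put $c_a=\phi_a(1/2)$ for every arc, in agreement with~\eqref{eq:gauss}. Call a detector \emph{affine} if each link input is a deterministic affine function of the sender's view. We exempt affine detectors from the amplitude limit. We ask only that, under each hypothesis, the expected power on link $e$, averaged over the $k$ steps, be at most $\mathsf P_e+o(1)$. The detector of~\cite{JMX} is affine.
\begin{proposition}\label{prop:affine}
The exponent of an affine detector at sensor $i$ is at most
\begin{equation}\label{eq:dirichlet}
\min_{\pi:\ \pi_0=0,\ \pi_i=1}\ \sum_{a=(j,j')\in\mathcal A}c_a\,(\pi_{j'}-\pi_j)^2 .
\end{equation}
If $C_i<C$, this is strictly less than $C$ for all finite link powers.
\end{proposition}
The proof is in Appendix~\ref{app:affine}. Thus linear detectors are limited by an effective \emph{conductance}, while the optimum is a minimum \emph{cut}.

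For example, take a ring of $N\ge3$ identical sensors, with $c_e=\kappa C/N$ in both directions. At the power used by the detector of~\cite{JMX}, $\kappa$ is twice the communication gain ${\bf G}_c$ defined there. By Theorem~\ref{thm:all}, all sensors simultaneously attain
\[
C_i^\star=\frac CN\min\{N,\ 1+2\kappa\}.
\]
Cooperation therefore pays at every $\kappa>0$, whereas the sufficient condition in~\cite[Lemma~8]{JMX} asks for $\kappa$ of order $N^4$. Centralized performance begins exactly at $\kappa=(N-1)/2$. Appendix~\ref{app:affine} shows that~\eqref{eq:dirichlet} is at most $(C/N)\sqrt{1+8\kappa}$ on the ring. So, at the power where the optimum first reaches $C$, no affine detector exceeds $2C/\sqrt N$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:proofs}
Subsection~\ref{sec:direct} analyzes the detector, and Subsection~\ref{sec:converse} proves the converse.
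\subsection{Analysis of the distributed detector}\label{sec:direct}
We begin with a single pulse on a single arc.
\begin{lemma}\label{lem:pulse}
Suppose that the input of arc $a$ consists of $u$ ones followed by $n-u$ zeros, and let $\hat x$ be the state computed in~\eqref{eq:rx}. There are nonnegative functions $\xi^0,\xi^1$ of $u$ and the $n$ outputs such that
\[
u\phi_a-s\,\xi^1\ \le\ \hat x\ \le\ u\phi_a+(1-s)\,\xi^0,
\]
and $\mathbb P(\xi^l\ge z)\le e^{-z}$ for all $z\ge0$ and $l=0,1$.
\end{lemma}
\begin{IEEEproof}
Write $\phi=\phi_a$. Almost surely, $L_t>-\infty$ for $t\le u$ and $L_t<\infty$ for $t>u$, so~\eqref{eq:rx} is well defined. Set
\[
\xi^0=\max_{u\le v\le n}\sum_{t=u+1}^v(\phi+sL_t),\qquad
\xi^1=\max_{0\le v\le u}\sum_{t=v+1}^u\big(\phi-(1-s)L_t\big).
\]
By the definition of $\phi$, the variables $e^{\phi+sL_t}$ for $t>u$, and $e^{\phi-(1-s)L_t}$ for $t\le u$, all have mean one. They are independent. Their running products, taken forward from $u+1$ and backward from $u$, are therefore nonnegative martingales with mean one. The maximal inequality gives the two tail bounds.

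Unrolling~\eqref{eq:rx} gives $R_u=\xi^1$. The term $v=u$ then shows that $\hat x\ge u\phi-s\xi^1$.

For $v\le u$ we have $v\phi-sR_v\le u\phi$. For $v>u$, the recursion gives $R_v\ge\sum_{t=u+1}^v(\phi-(1-s)L_t)$, and so
\[
v\phi-sR_v\le u\phi+(1-s)\sum_{t=u+1}^v(\phi+sL_t)\le u\phi+(1-s)\xi^0 .
\]
\end{IEEEproof}
The tail bounds do not depend on the arc. Errors made at different places in the network can thus be added on a common scale.
\begin{lemma}\label{lem:direct}
For any $s$-packing, and any sensor $i$ with $(1-s)E_0+sE_1\le\bar w_i$, the detector satisfies~\eqref{eq:ach}.
\end{lemma}
\begin{IEEEproof}
We have $\bar r\le\sqrt{2k}$ and $\sum_{r\le\bar r}r\ge k-\bar r$. Fix a tree $T\ni i$, and let $0,j_1,\dots,j_d=i$ be its path to $i$. Let $\xi^l_{T,h,r}$ be the variables of Lemma~\ref{lem:pulse} for the pulse of $T$ that enters $j_h$ in frame $r$. Put $Y_h=\sum_{r\le\bar r}x_{j_h,T}(r)$.

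Under $H_0$, the first arc has $u=0$. The arc into $j_h$, $h\ge2$, has $u\phi_a\le x_{j_{h-1},T}(r-1)$. The states are nonnegative, so, with $Y_0=0$,
\[
Y_h\le Y_{h-1}+(1-s)\sum_{r\le\bar r}\xi^0_{T,h,r}.
\]
Under $H_1$, the first arc has $u\phi_a\ge rw_T-\phi_a$. The arc into $j_h$, $h\ge2$, has $u\phi_a\ge x_{j_{h-1},T}(r-1)-\phi_a$. The one state of $j_{h-1}$ that has not yet been forwarded is at most $\bar rw_T$. So, now with $Y_0=kw_T$,
\[
Y_h\ge Y_{h-1}-O(\sqrt k)-s\sum_{r\le\bar r}\xi^1_{T,h,r}.
\]
Let $\Xi^l$ be the sum of $\xi^l_{T,h,r}$ over all $T\ni i$, $h$, and $r\le\bar r$. Summing the inequalities gives
\begin{equation}\label{eq:sandwich}
X_i(\bar r)\le(1-s)\Xi^0\ \text{ under }H_0,\qquad
X_i(\bar r)\ge k\bar w_i-O(\sqrt k)-s\Xi^1\ \text{ under }H_1 .
\end{equation}

Each $\Xi^l$ has at most $N|\mathcal T|\bar r=O(\sqrt k)$ terms. Condition on everything before frame $r$. The inputs in frame $r$ are then fixed, and different pulses use different pairs of arc and time step. So the terms of frame $r$ are conditionally independent, and each has $\mathbb E\,e^{\theta\xi}\le1/(1-\theta)$ for $0\le\theta<1$. Take $\theta=1-1/k$ and condition on the frames successively. Markov's inequality yields
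\[
\mathbb P(\Xi^l\ge z)\le k^{N|\mathcal T|\bar r}\,e^{-(1-1/k)z}.
\]
By~\eqref{eq:sandwich}, a false alarm requires $\Xi^0\ge kE_0$, and a miss requires $\Xi^1\ge kE_1-O(\sqrt k)$. This proves~\eqref{eq:ach}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, part 1]
Combine Lemma~\ref{lem:direct} with part 1 of Lemma~\ref{lem:pack}.
\end{IEEEproof}

\subsection{Converse}\label{sec:converse}
A fixed cut yields only the cut-set bound. We use a cut that shrinks with time: sensor $j$ stays on the same side as sensor $i$ until a deadline $d_j$.
\begin{lemma}\label{lem:sim}
Let $d_0,\dots,d_N\in\{0,\dots,k\}$, with $d_0=0$ and $d_i=k$. Consider a tester who receives, for each arc $a=(j,j')$, exactly $(d_{j'}-d_j)^+$ samples from $P_{a,l}$, all independent. For every detector, this tester has a randomized test whose error probabilities are $\alpha_i(k)$ and $\beta_i(k)$.
\end{lemma}
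\begin{IEEEproof}
Index the samples as $Z_{a,t}$, $d_j<t\le d_{j'}$. The tester simulates two copies of the network, numbered $0$ and $1$, with the same seed. In copy $l'$, node $0$ sends $l'$. The simulation keeps the following invariant: \emph{each sensor $j$ has the same view in both copies through time $d_j$.}

At time $t$, let $b^0$ and $b^1$ be the inputs of arc $a=(j,j')$ in the two copies. The tester generates the outputs as follows, with fresh randomness for each arc.
\begin{itemize}
\item If $t\le d_j$, then $j$ is a sensor, and $b^0=b^1$ by the invariant. Draw one output for this input, and use it in both copies.
\item If $d_j<t\le d_{j'}$, pass $Z_{a,t}$ through the kernel $K_{b^0,b^1}$, and use the result in both copies. When $j=0$, the kernel is the identity.
\item If $t>\max\{d_j,d_{j'}\}$, draw the output in each copy according to that copy's input.
\end{itemize}
Whenever $t\le d_{j'}$, one of the first two cases applies, so the invariant is preserved. No step uses the value of $l$.

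Suppose that $H_l$ holds, and condition on the past of both copies. In all three cases, the output in copy $l$ has the correct law for the input $b^l$; in the second case this is Assumption~\ref{as:links}. The outputs on different arcs are independent. Hence copy $l$ has exactly the law of the real network under $H_l$. Since $d_i=k$, sensor $i$ makes the same decision in both copies, and the tester announces that decision.
\end{IEEEproof}
The first case also equalizes the outputs of the links leaving $j$ through time $d_j$. This justifies the remark on feedback.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, part 2]
Write $E(s)=(1-s)E_0+sE_1$. By hypothesis, $M_i<E$ on $(0,1)$. This also holds at $0$ and $1$, where $M_i\le F_{\mathcal V}=0$.

\emph{Step 1: Choice of the deadlines.} Let $\mu$ range over the probability distributions on the sets $S\ni i$. The function $\sum_S\mu(S)F_S(s)-E(s)$ is linear in $\mu$, and it is concave and continuous in $s\in[0,1]$. By the minimax theorem, there is one $\mu$ for which it is negative at every $s$.

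Let $\pi_j=\mu\{S:j\in S\}$, so that $\pi_0=0$ and $\pi_i=1$. For $a=(j,j')$, put
\[
q_a=(\pi_{j'}-\pi_j)^+\le\mu\{S:\ j\notin S,\ j'\in S\}.
\]
Since $\phi_a\ge0$,
\[
G(s):=\sum_aq_a\phi_a(s)\le\sum_S\mu(S)F_S(s)<E(s),\qquad 0\le s\le1 .
\]
Apply Lemma~\ref{lem:sim} with $d_j=\lfloor k\pi_j\rfloor$. It remains to bound the errors of a test on $n_a=kq_a+O(1)$ independent samples from each arc $a$. We use the tilting argument of~\cite{SGB}.

\emph{Step 2: Choice of the tilt.} The function $g=G-E$ is concave, continuous, and negative on $[0,1]$. We claim that its tangent at some interior point is negative at both $0$ and $1$. If $g$ has an interior maximizer, take that point. Otherwise, by symmetry, suppose that the maximum is at $0$, so that $g'\le0$. The tangent at $s$ is then at most $g(s)<0$ at the point $1$. At the point $0$, it equals $g(s)-sg'(s)\le2g(s)-g(2s)$, and this tends to $g(0)<0$ as $s\to0$. The claim follows. In terms of $G$, there are $s\in(0,1)$ and $\delta>0$ with
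\begin{equation}\label{eq:tangent}
G(s)-sG'(s)<E_0-2\delta,\qquad G(s)+(1-s)G'(s)<E_1-2\delta .
\end{equation}

\emph{Step 3: Change of measure.} Let $f_0,f_1$ be the joint densities of the samples under $H_0,H_1$, and let $\Lambda=\log(f_1/f_0)$. Let $\widetilde{\mathbb P}$ be the law, with density $\tilde f$, under which the samples are independent and those of arc $a$ have density $e^{\phi_a(s)}p_{a,0}^{1-s}p_{a,1}^s$. Under $\widetilde{\mathbb P}$, the log-likelihood ratio of such a sample has the finite mean $-\phi_a'(s)$. Hence $\Lambda/k\to-G'(s)$ in probability. Moreover, $\widetilde{\mathbb P}$-almost surely,
\[
f_0/\tilde f=e^{-s\Lambda-kG(s)+O(1)},\qquad f_1/\tilde f=e^{(1-s)\Lambda-kG(s)+O(1)} .
\]
Let $B$ be the event that $f_l/\tilde f\ge e^{-k(E_l-2\delta)}$ for both $l=0$ and $l=1$. By~\eqref{eq:tangent}, $\widetilde{\mathbb P}(B)\ge1/2$ for all large $k$. For any randomized test, there is then an $l$ such that, with $\widetilde{\mathbb P}$-probability at least $1/4$, $B$ occurs and the test rejects $H_l$. Its error probability under $H_l$ is at least $\frac14e^{-k(E_l-2\delta)}$, which proves part 2.

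Taking $E_0=E_1$ in the two parts gives the formula for $C_i^\star$. A positive maximum of $M_i$ is attained in $(0,1)$, so part 1 shows that $C_i^\star$ is attained.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
Use the packings in parts 2 and 3 of Lemma~\ref{lem:pack}. The transmissions do not depend on the decision thresholds. So each sensor can take $E_0=E_1=\bar w_i$ in Lemma~\ref{lem:direct}, which proves parts 1 and 2. In part 3, every $\phi_a$ is symmetric about $1/2$. Each $M_i$ is then symmetric and concave, so its maximum is at $1/2$. Apply part 2 and Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Extension to Correlated Gaussian Sensors}\label{sec:corr}
We now drop spatial independence and adopt the observation model of~\cite{JMX}. Under $H_l$, the vectors $y(t)$ are i.i.d.\ $\mathcal N(m_l,\Sigma)$, with $\Sigma$ positive definite. The links are Gaussian, as in~\eqref{eq:gauss}, with noises independent of each other and of the observations. Put $\Delta=m_1-m_0$, and let $\Delta_S$ and $\Sigma_S$ be the restrictions to $S$. Define
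\[
C(S)=\tfrac18\Delta_S^\top\Sigma_S^{-1}\Delta_S,\qquad
U_i(\gamma)=\min_{S\ni i}\Big\{C(S)+\gamma\sum_{\text{links $e$ entering }S}c_e\Big\}.
\]
The centralized exponent is $C=C(\mathcal V)$, and $U_i(1)$ is the cut-set bound.
\begin{theorem}\label{thm:corr}
In this model:
\begin{enumerate}
\item No detector has an exponent above $U_i(1)$ at sensor $i$.
\item One detector has an exponent of at least $U_i(1/2)$ at every sensor $i$. This remains true if the link noises are jointly Gaussian and spatially correlated.
\item For each $\gamma>1/2$, there is a directed network on which no detector has an exponent of at least $U_i(\gamma)$ at every sensor $i$.
\end{enumerate}
\end{theorem}
Doubling every $\mathsf P_e$ turns $U_i(1/2)$ into $U_i(1)$, so the gap is $3$~dB. In particular, for all sensors to attain $C$ it is necessary that $\sum_{e\text{ entering }S}c_e\ge C-C(S)$ for all nonempty $S$. It is sufficient that these sums be at least $2(C-C(S))$. Part 3 is proved in Appendix~\ref{app:half}.

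\begin{IEEEproof}[Proof of part 1]
Fix $S\ni i$. Run the simulation of Lemma~\ref{lem:sim} with $d_j=k$ on $S$ and $d_j=0$ elsewhere, and with one change. The tester receives the vectors $y_S(t)$, and in copy $l'$ it draws the remaining observations from their conditional law under $H_{l'}$ given $y_S(t)$. As before, copy $l$ has the correct law under $H_l$.

The tester faces two Gaussian laws with a common covariance, at squared Mahalanobis distance $D^2=8k\big(C(S)+\sum_{e\text{ entering }S}c_e\big)$. Hence $\alpha_i(k)+\beta_i(k)\ge2\mathcal Q(D/2)=e^{-D^2/8-o(k)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part 2]
Fix an integer $J>N$ and numbers $\epsilon,A>0$. To \emph{quantize} a real number, record its cell in a finite partition that consists of intervals of length at most $\epsilon$ covering $[-A,A]$, and one overflow cell. We use $J$ frames of equal length $n$.

\emph{The detector.} Each sensor has a state, which is initially empty. In frame $r$, assign a sequence $h_{e,\omega}\in\{\pm1\}^n$ to each pair of a link $e$ and a possible state $\omega$ of its sender, with all these sequences orthogonal. A sender in state $\omega$ transmits $\sqrt{\mathsf P_e}\,h_{e,\omega}$ on link $e$. The receiver correlates its $n$ outputs with each $h_{e,\omega'}$ and divides by $n$. At the end of the frame, each sensor quantizes these correlations, for all incoming links, and the frame average of its own observations. It appends the results to its state.

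By induction on $r\le J$, the number of possible states is finite and does not depend on $n$. So Walsh sequences can serve as the $h_{e,\omega}$ whenever $n$ is a multiple of a certain fixed power of two. We choose such an $n\le k/J$ with $n/k\to1/J$.

The correlation with $h_{e,\omega'}$ equals $\sqrt{\mathsf P_e}$ if $\omega'$ is the sender's state, and $0$ otherwise, plus noise of variance $\sigma_e^2/n$. By orthogonality these noise terms are independent, even if the link noises are spatially correlated. The vector of frame averages equals $m_l$ plus noise of covariance $\Sigma/n$.

Collect all the noise terms in a vector $\nu$. It has a fixed dimension and a block diagonal covariance $\Gamma/n$. Put $\|\nu\|_\Gamma^2=\nu^\top\Gamma^{-1}\nu$. All states are functions of $(l,\nu)$, and $n\|\nu\|_\Gamma^2$ has a fixed chi-square law. Therefore
\begin{equation}\label{eq:chi}
\mathbb P(\|\nu\|^2_\Gamma\ge\rho)=e^{-n\rho/2+o(n)},\qquad\rho>0 .
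\end{equation}
Each coordinate of $\nu$ is at most $\|\nu\|_\Gamma\max\{\max_e\sigma_e,\max_j\Sigma_{jj}^{1/2}\}$ in magnitude. We can thus choose $A$ in advance, from $J$ and the network alone, so that no overflow occurs when $\|\nu\|_\Gamma^2\le2JC$.

\emph{Confusable runs are far apart.} Suppose that $(H_0,\nu)$ and $(H_1,\nu')$ give sensor $i$ the same final state, and that $\|\nu\|_\Gamma^2,\|\nu'\|_\Gamma^2\le2JC$. Let $S_r$ be the set of sensors whose states after frame $r$ agree in the two runs. A state contains all earlier states, so
\[
\mathcal V=S_0\supseteq S_1\supseteq\dots\supseteq S_J\ni i .
\]
Hence at least $J-N$ frames have $S_{r-1}=S_r$. Fix such a frame and call this set $S$. Below, the constants in $O(\epsilon)$ depend only on the network.

The frame averages at the sensors of $S$ agree to within $\epsilon$. So the corresponding coordinates of $\nu-\nu'$ equal $\Delta_S+O(\epsilon)$. Since $z^\top\Sigma^{-1}z\ge z_S^\top\Sigma_S^{-1}z_S$ for every $z$, the observations in this frame contribute at least $8C(S)-O(\epsilon)$ to $\|\nu-\nu'\|_\Gamma^2$.

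On a link $e$ entering $S$, the sender begins the frame in different states $\omega\ne\omega'$ in the two runs. The receiver's correlations nevertheless agree to within $\epsilon$. So the coordinates $(e,\omega)$ and $(e,\omega')$ of $\nu-\nu'$ both have magnitude at least $\sqrt{\mathsf P_e}-\epsilon$. They contribute at least $2\mathsf P_e/\sigma_e^2-O(\epsilon)=4c_e-O(\epsilon)$.

Summing over these frames gives
\begin{equation}\label{eq:far}
\|\nu-\nu'\|_\Gamma^2\ge4\rho_i,\qquad \rho_i:=2(J-N)\big(U_i(1/2)-O(\epsilon)\big)\le2JC .
\end{equation}

\emph{The decision.} We may assume $\rho_i>0$. Sensor $i$ decides $H_0$ if and only if its final state can arise under $H_0$ from some $\nu$ with $\|\nu\|_\Gamma^2<\rho_i$. Suppose that the true noise has squared norm below $\rho_i$. Under $H_0$ the decision is then correct by definition. Under $H_1$ it is correct by~\eqref{eq:far} and the triangle inequality. By~\eqref{eq:chi}, every sensor $i$ has an exponent of at least
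\[
\frac{\rho_i}{2J}=\Big(1-\frac NJ\Big)\big(U_i(1/2)-O(\epsilon)\big).
\]
Finally, let $J\to\infty$ and $\epsilon\to0$ sufficiently slowly with $k$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
For independent sensors and links with an extreme pair of inputs, the large deviations limits of distributed detection are given by a minimum cut of Chernoff functions. Pulse-width relaying attains these limits, and it matches the fusion center whenever any detector can. For correlated Gaussian sensors, the cut-set bound is achievable to within $3$~dB, though by a detector that depends on the horizon and has a very large state. We have not determined the exact exponent of a given correlated network, or of links without an extreme pair. The tradeoff among sensors whose optimal values of $s$ differ also remains open.

\appendices
\section{Proof of Proposition~\ref{prop:affine}}\label{app:affine}
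Regard the signal at sensor $j$ as the input of arc $(0,j)$, and let $\sigma_a^2$ be the noise variance of arc $a$. Run the network under both hypotheses with the same noise. As the detector is affine, the input of arc $a$ at time $t$ under $H_1$ exceeds that under $H_0$ by a deterministic amount $\Delta_a(t)$, and so does the output. We have $\sum_t\Delta_a(t)^2/\sigma_a^2\le8kc_a+o(k)$. For links this follows from the power limit, and for the other arcs from the definition of $c_a$.

Fix $\pi$ with $\pi_0=0$ and $\pi_i=1$. Under $H_0$, add $(\pi_{j'}-\pi_j)\Delta_a(t)$ to the noise of each arc $a=(j,j')$. We claim that its output moves by $\pi_{j'}\Delta_a(t)$. Indeed, suppose that this holds before time $t$. The view of $j$ has then moved by $\pi_j$ times its difference between the hypotheses. So the input moves by $\pi_j\Delta_a(t)$, and the added noise supplies the rest.

In particular, sensor $i$ now has its $H_1$ view. Its decision is thus a test between the original and the shifted noise laws. Their squared Mahalanobis distance is at most $8k\sum_ac_a(\pi_{j'}-\pi_j)^2+o(k)$, which gives~\eqref{eq:dirichlet}. With $\pi_j=1-\epsilon$ for all sensors $j\ne i$, the sum equals $C-2\epsilon(C-C_i)+O(\epsilon^2)$. This is below $C$ for small $\epsilon$.

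On the ring, take $\pi_j=\theta^{\,\mathrm{dist}(i,j)}$ with $0\le\theta<1$, and put $z=(1-\theta)/(1+\theta)$. Extending the geometric sums to infinity bounds~\eqref{eq:dirichlet} by $\frac CN\big(\frac12(z+1/z)+4\kappa z\big)$. The choice $z=(1+8\kappa)^{-1/2}$ gives $\frac CN\sqrt{1+8\kappa}$.

\section{A Directed Network on Which the Sensors Must Compete}\label{app:directed}
Take six sensors and the links $1\to3$, $2\to3$, $3\to4$, $4\to5$, $4\to6$, $1\to5$, $2\to6$. Each link is a binary symmetric channel with crossover probability $\epsilon<1/2$. Sensors $1$ and $2$ observe $l$ through such a channel, and the others observe nothing. Put $\lambda=\log(1/\epsilon)$. By Theorem~\ref{thm:main}, as $\epsilon\to0$,
\[
C_4^\star=\lambda/2-O(1),\qquad C_5^\star=C_6^\star=\lambda-O(1).
\]

Let $k=2n$, and fix a detector and its seed. We consider runs in which no link other than $3\to4$ flips a bit. Let $f^{yy'}$ be the first $n$ inputs of that link when the first $n$ observations of sensor $1$ all equal $y$ and those of sensor $2$ all equal $y'$. Two of the three binary words $f^{00},f^{01},f^{11}$ differ in at most $2n/3$ places. Depending on which two, we choose one run under each hypothesis, and a sensor $i$:
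\begin{itemize}
\item For $f^{00},f^{11}$, no observation is flipped, and $i=4$.
\item For $f^{00},f^{01}$, sensor $1$ observes $n$ zeros and then $n$ ones in both runs, sensor $2$ observes $l$ without flips, and $i=5$.
\item For $f^{01},f^{11}$, sensor $2$ observes $n$ ones and then $n$ zeros in both runs, sensor $1$ observes $l$ without flips, and $i=6$.
\end{itemize}
In each case, the inputs of link $3\to4$ differ in at most $5n/3$ places. Flip half of these in one run and the rest in the other. Sensor $i$ then has the same view in both runs, so it errs in one of them.

Each run has at most $5k/12+1$ flips if $i=4$, and at most $11k/12+1$ flips otherwise. A given pattern of $m$ flips has probability at least $2^{-9k}\epsilon^m$. Also, one of the three cases holds with probability at least $1/3$ over the seed, for infinitely many $k$. Hence either sensor $4$ has exponent at most $5\lambda/12+9\log2$, or one of sensors $5$ and $6$ has exponent at most $11\lambda/12+9\log2$. For small $\epsilon$, no detector is optimal at all three.

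\section{Proof of Theorem~\ref{thm:corr}, Part 3}\label{app:half}
We may assume $\gamma\le1$. Take sensors $\mathsf a,\mathsf b,1,\dots,m$, with links $\mathsf a\to\mathsf b$ and $\mathsf b\to d$ for $d=1,\dots,m$. Every link has $\sigma_e=1$ and $\mathsf P_e=1/4$, so $c_e=1/8$. Sensor $\mathsf a$ observes $z(t)\sim\mathcal N(0,\tau^2)$ under both hypotheses, and sensor $\mathsf b$ observes independent noise. Sensor $d$ observes $z(t)+ld$ plus independent standard normal noise.

If a set $S\ni d$ contains $\mathsf a$, then $C(S)\ge C(\{\mathsf a,d\})=d^2/8$. Otherwise some link enters $S$. Thus $U_d(\gamma)\ge\gamma/8$.

Fix the seed. Let $g$ be the density of $z=(z(1),\dots,z(k))$, and let $f(z)$ be the word sent by $\mathsf a$, so that $\|f(z)\|^2\le k/4$. Compare the case where $H_0$ holds and $\mathsf a$ observes $z$ with the case where $H_1$ holds and $\mathsf a$ observes $z-d\mathbf 1$. The observations of sensor $d$ have the same conditional law in both, so it can tell them apart only through the link $\mathsf a\to\mathsf b$. Therefore
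\begin{equation}\label{eq:pair}
\alpha_d+\beta_d\ge\int\min\{g(z),g(z-d\mathbf 1)\}\;2\mathcal Q\big(\tfrac12\|f(z)-f(z-d\mathbf 1)\|\big)\,dz .
\end{equation}

We now use Plotkin's averaging argument. For every $z$, the squared distances between the $m+1$ points $f(z-j\mathbf 1)$, $0\le j\le m$, summed over unordered pairs, total at most $(m+1)^2k/4$. So some pair is at squared distance at most $k(m+1)/(2m)$.

For each pair $j<j'$, write~\eqref{eq:pair} with $d=j'-j$ and with $z$ replaced by $z-j\mathbf 1$, and add these inequalities. By log-concavity, $g(z-j\mathbf 1)\ge\min\{g(z),g(z-m\mathbf 1)\}$ for all $0\le j\le m$, and the right side has integral $2\mathcal Q(m\sqrt k/(2\tau))$. We obtain
\[
m\sum_{d=1}^m(\alpha_d+\beta_d)\ \ge\ 4\,\mathcal Q\Big(\frac{m\sqrt k}{2\tau}\Big)\,\mathcal Q\Big(\sqrt{\frac{k(m+1)}{8m}}\Big).
\]
This holds for every seed, and hence on average. So some sensor $d$ has exponent at most
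\[
\frac{m^2}{8\tau^2}+\frac{m+1}{16m}.
\]
Since $\gamma>1/2$, this is below $\gamma/8$ if we choose first $m$ and then $\tau$ large enough.

\end{document}
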